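\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\def\ffi{\varphi}
\def\R{{\mathbb{R}}}
\def\dd{\,\mathrm{d}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Band-limited majorants and rearrangements]{Band-limited majorants and the Fourier transform of rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Montgomery, Jaming proved that the $L^2$ norm of $\widehat\ffi$ on a set of finite measure is at most a dimensional constant times the $L^2$ norm of $\widehat{|\ffi|^*}$ on the centered ball of the same measure. Here $|\ffi|^*$ is the symmetric decreasing rearrangement. We give a short proof of this theorem by duality. It rests on a single convolution, which majorizes a bounded radially decreasing function by a band-limited one.

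We also reprove the companion $L^1$ estimate for Bochner--Riesz means, replacing Cooke's theorem on Bessel functions by an identity on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Rearrangements enter Fourier analysis in two ways. One may estimate the rearrangement of $\widehat\ffi$ in terms of that of $\ffi$, as Jodeit and Torchinsky \cite{JT} and Jurkat and Sampson \cite{JS} do. One may also rearrange $\ffi$ first and ask what happens to its Fourier transform. For Fourier series, the second question goes back to Hardy and Littlewood (see \cite[Chapter XII]{Zy}), and Montgomery \cite{Mo} answered it for $L^2$ norms over arbitrary sets. Jaming carried Montgomery's theorem over to $\R^d$:

\begin{theorem}[{Jaming \cite[Theorems 1.3 and 5.1]{Ja}}]\label{th:L2}
For each $d\geq1$ there is a constant $\kappa_d$ such that
\begin{equation}\label{eq:L2}
\int_\Sigma|\widehat\ffi(\xi)|^2\dd\xi\leq\kappa_d\int_{\Sigma^*}\bigl|\widehat{|\ffi|^*}(\xi)\bigr|^2\dd\xi
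\end{equation}
whenever $\ffi\in L^2(\R^d)$ and $\Sigma\subset\R^d$ has finite positive measure. Here $\Sigma^*$ is the ball centered at $0$ with the same measure as $\Sigma$.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. The proof in \cite{Ja}, which adapts that of \cite{Mo}, cuts $\ffi$ at a well chosen height and bounds the left side of \eqref{eq:L2} by two terms. It then bounds the right side from below by a double integral against a squared Bessel function. The two terms are recovered from two regions of this integral, each with its own estimate.

We instead pair $\ffi$ with its projection $h$ on the frequencies in $\Sigma$ and write
$$
\int_\Sigma|\widehat\ffi|^2=\int_{\R^d}\ffi\,\overline h\leq\int_{\R^d}|\ffi|^*|h|^*\leq\int_{\R^d}|\ffi|^*G,
$$
where $G$ is any majorant of $|h|^*$ with spectrum in $\Sigma^*$. The last integral involves $\widehat{|\ffi|^*}$ only on $\Sigma^*$. It therefore suffices to find such a $G$ with $\norm{G}_2\leq C\norm{h}_2$, and one convolution does this. There is no level to select, no double integral to split and no Bessel function to estimate.

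The tools are all classical. Duality combined with the Hardy--Littlewood inequality is a standard device for rearranged Fourier coefficients. Band-limited majorants are familiar from the work of Beurling and Selberg and from the large sieve (see \cite{Va}), and our Fej\'er-type kernel is the one used in \cite{Ja}. We have not found this combination elsewhere. In a related direction, Donoho and Stark \cite{DS} obtained the constant $1$ when $d=1$, $\Sigma$ is an interval and $\ffi$ has small enough support. Abreu and Speckbacher \cite{AS} recently proved the Donoho--Stark conjecture that intervals maximize the concentration of band-limited functions on the line. Their theorem compares suprema over all functions, whereas \eqref{eq:L2} compares each function with its own rearrangement.

\medskip

The other principal result of \cite{Ja} is an $L^1$ estimate. Let $m_\alpha(\xi)=(1-|\xi|^2)^\alpha$ for $|\xi|<1$ and $m_\alpha(\xi)=0$ otherwise.

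\begin{theorem}[{cf. \cite[Theorem 4.3]{Ja}}]\label{th:L1}
Let $d\geq1$, $\alpha>-\frac12$, $\beta\geq\frac d2-1$, and put
$$
\psi(s)=\begin{cases}
(1+s)^{\frac{d-1-2\alpha}{2d}}&\text{if }\alpha<\frac{d-1}2,\\
\ln(2+s)&\text{if }\alpha=\frac{d-1}2,\\
1&\text{if }\alpha>\frac{d-1}2.
\end{cases}
$$
There is a constant $C=C(d,\alpha,\beta)$ with the following property. If $S,\Omega>0$, $a,x\in\R^d$, and $\ffi\in L^1(\R^d)$ vanishes outside a set of measure $S$, then
\begin{multline}\label{eq:L1}
\abs{\int_{\R^d}m_\alpha\Bigl(\frac{\xi-a}\Omega\Bigr)\widehat\ffi(\xi)e^{2i\pi\scal{x,\xi}}\dd\xi}\\
\leq C\psi(\Omega^dS)\int_{\R^d}m_\beta\Bigl(\frac\xi\Omega\Bigr)\widehat{|\ffi|^*}(\xi)\dd\xi.
\end{multline}
\end{theorem}

Here we keep Jaming's reduction to characteristic functions of balls. What remains is a positivity statement, which \cite{Ja} deduces from Cooke's theorem \cite{Co} that the arches of a Bessel function have decreasing areas. We prove it directly, by writing the relevant quantity as the integral of a square.

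Our references are to the arXiv version of \cite{Ja}, from which Theorem \ref{th:L1} differs in two places. The power in $\psi$ is $d$ times smaller, which is an improvement. The factor $\ln(1+s)$ has become $\ln(2+s)$, which is a necessary correction (Remark \ref{rem:log}). We also show that the case $\alpha=\beta=0$, stated for all $d$ in \cite[Theorem 1.2]{Ja}, is true exactly when $d\leq3$.

\medskip

Section 2 fixes the notation. Section 3 contains the whole proof of Theorem \ref{th:L2}, and Section 4, which is independent of it, treats Theorem \ref{th:L1}. We close with remarks on the size of $\kappa_d$ and on other symmetrizations.

\section{Preliminaries and notation}

\subsection{Generalities}
We write $|E|$ for the Lebesgue measure of $E$, $\chi_E$ for its characteristic function, $B(0,r)$ for the open ball of radius $r$ about the origin of $\R^d$, and $B=B(0,1)$. The Fourier transform is normalized by
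$$
\widehat\ffi(\xi)=\int\ffi(t)e^{-2i\pi\scal{t,\xi}}\dd t,
$$
so that it is unitary on $L^2$. The letters $c,C$ denote positive constants that depend at most on $d,\alpha,\beta$ and may change from line to line.

\subsection{Bessel functions}
The following facts, for which we refer to \cite[Appendix B]{Gr}, are needed only in Section 4. For $\nu\geq0$ one has $(r^{-\nu}J_\nu(r))'=-r^{-\nu}J_{\nu+1}(r)$ and
\begin{equation}\label{eq:asym}
J_\nu(r)=\sqrt{\frac2{\pi r}}\cos\Bigl(r-\frac{\pi\nu}2-\frac\pi4\Bigr)+O(r^{-3/2}),\qquad r\to+\infty.
\end{equation}
Moreover $\widehat{m_\alpha}(t)=c|t|^{-d/2-\alpha}J_{d/2+\alpha}(2\pi|t|)$, and hence
\begin{equation}\label{eq:decay}
|\widehat{m_\alpha}(t)|\leq C(1+|t|)^{-\frac{d+1}2-\alpha}.
\end{equation}
If $\sigma$ is the uniform probability measure on the sphere $\{|\omega|=1/2\}$ of $\R^{d+1}$, then
\begin{equation}\label{eq:sigma}
\widehat\sigma(z)=c|z|^{-\frac{d-1}2}J_{\frac{d-1}2}(\pi|z|).
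\end{equation}

\subsection{Rearrangements}
If $|E|<\infty$, then $E^*$ is the open ball centered at $0$ with $|E^*|=|E|$. If the sets $\{|\ffi|>\lambda\}$, $\lambda>0$, have finite measure, then
\begin{equation}\label{eq:layer}
|\ffi|^*=\int_0^{+\infty}\chi_{\{|\ffi|>\lambda\}^*}\dd\lambda.
\end{equation}
This function is \emph{radially decreasing}, by which we mean that $|\ffi|^*(z)\geq|\ffi|^*(x)$ whenever $|z|\leq|x|$. It has the same $L^p$ norms as $\ffi$ and is everywhere at most $\norm\ffi_\infty$. Rearrangement commutes with dilations. Finally, integrating $|E\cap F|\leq\min(|E|,|F|)=|E^*\cap F^*|$ over the level sets of two functions gives the Hardy--Littlewood inequality \cite[Chapter 3]{LL}:
\begin{equation}\label{eq:HL}
\int_{\R^d}|\ffi|\,|h|\leq\int_{\R^d}|\ffi|^*|h|^*.
\end{equation}

\section{The $L^2$ theorem}

\begin{lemma}\label{lem:maj}
There is a constant $A_d$ with the following property. If $H\in L^2(\R^d)$ is radially decreasing and $0\leq H\leq M$, then there is $G\in L^2(\R^d)$ such that
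$$
G\geq H,\qquad\widehat G=0\text{ outside }B,\qquad\norm G_2\leq A_d\bigl(\norm H_2+|B|^{1/2}M\bigr).
$$
\end{lemma}

\begin{proof}
Let $k=c\,|\widehat{\chi_{B(0,1/2)}}|^2$, with $c$ chosen so that $\int_Bk=1$. Then $k$ is non-negative and integrable, and $\widehat k=c\,\chi_{B(0,1/2)}*\chi_{B(0,1/2)}$ vanishes outside $B$. Set
$$
F(x)=H(x/2)+M\chi_B(x/2),\qquad G=k*F.
$$
The spectral condition follows from $\widehat G=\widehat k\,\widehat F$. The norm bound follows from $\norm G_2\leq\norm k_1\norm F_2$, with $A_d=2^{d/2}\norm k_1$.

Now let $x\in\R^d$ and $y\in B$. The point $z=(x-y)/2$ satisfies $|z|\leq\max(|x|,|y|)$, so either $|z|\leq|x|$ or $z\in B$. In both cases $F(x-y)=H(z)+M\chi_B(z)\geq H(x)$. Therefore
$$
G(x)\geq\int_Bk(y)F(x-y)\dd y\geq H(x).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L2}]
Replacing $\ffi$ by $\ffi(\cdot/\tau)$ and $\Sigma$ by $\Sigma/\tau$ multiplies both sides of \eqref{eq:L2} by $\tau^d$, so we may assume that $\Sigma^*=B$.

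Define $h\in L^2$ by $\widehat h=\chi_\Sigma\widehat\ffi$. The left side of \eqref{eq:L2} is $\norm h_2^2$, and
$$
\norm h_\infty\leq\|\widehat h\|_1\leq|B|^{1/2}\norm h_2
$$
by Cauchy--Schwarz. Lemma \ref{lem:maj}, applied to $H=|h|^*$, thus gives $G\geq|h|^*$ with $\widehat G=0$ outside $B$ and $\norm G_2\leq A_d(1+|B|)\norm h_2$. By Parseval's identity and \eqref{eq:HL},
\begin{align*}
\norm h_2^2=\int_{\R^d}\ffi\,\overline h
&\leq\int_{\R^d}|\ffi|^*|h|^*\leq\int_{\R^d}|\ffi|^*G=\int_B\widehat{|\ffi|^*}\;\overline{\widehat G}\\
&\leq A_d(1+|B|)\norm h_2\left(\int_B\bigl|\widehat{|\ffi|^*}\bigr|^2\right)^{1/2}.
\end{align*}
This is \eqref{eq:L2} with $\kappa_d=A_d^2(1+|B|)^2$.
\end{proof}

\section{The $L^1$ theorem}

\subsection{Bochner--Riesz means}
For the characteristic function of a ball, the integral on the right of \eqref{eq:L1} with $\Omega=1$ is
$$
P_\beta(R)=\int_{\R^d}m_\beta(\xi)\widehat{\chi_{B(0,R)}}(\xi)\dd\xi.
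$$

\begin{lemma}\label{lem:pos}
If $\beta\geq\frac d2-1$, then $P_\beta(R)\geq c\min(1,R)^d$ for all $R>0$.
\end{lemma}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{th:L1}]
Passing from $\ffi$ to $\ffi(\cdot/\Omega)$ reduces us to $\Omega=1$. Let $w(t)=(1+|t|)^{-\frac{d+1}2-\alpha}$, which is the rearrangement of each of its translates. By Fubini's theorem, \eqref{eq:decay} and \eqref{eq:HL}, the left side of \eqref{eq:L1} is at most
$$
\int_{\R^d}|\ffi(t)|\,|\widehat{m_\alpha}(t-x)|\dd t\leq C\int_{\R^d}|\ffi|^*w.
$$
If $|B(0,R)|\leq S$, then
$$
\int_{B(0,R)}w\leq C\psi(S)\min(1,R)^d\leq C\psi(S)P_\beta(R).
$$
The first inequality follows from $w\leq1$ when $R\leq1$, and from polar coordinates and $R\leq CS^{1/d}$ when $R\geq1$. The second is Lemma \ref{lem:pos}. Apply this to the balls $\{|\ffi|>\lambda\}^*$ and integrate in $\lambda$. By \eqref{eq:layer} and Fubini's theorem, we obtain $\int|\ffi|^*w\leq C\psi(S)\int m_\beta\widehat{|\ffi|^*}$.
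\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Let $\gamma=\frac d2-1$, and let $\sigma$ be the measure in \eqref{eq:sigma}. The angle $\theta$ between two independent points of law $\sigma$ has density proportional to $\sin^{d-1}\theta$. Their distance is $r=\sin(\theta/2)$, and $\sin^{d-1}\theta\dd\theta=2^dr^{d-1}(1-r^2)^\gamma\dd r$. Hence, for continuous $\Phi$,
$$
\int_{\R^d}m_\gamma(\xi)\Phi(|\xi|)\dd\xi=c\iint\Phi(|\omega-\omega'|)\dd\sigma(\omega)\dd\sigma(\omega').
$$
On $\R^{d+1}$, let $W(z)=\pi^{-1}(R^2-|z|^2)^{-1/2}$ for $|z|<R$ and $W(z)=0$ otherwise. Integrating $W$ in its last variable gives $\chi_{B(0,R)}$, so the radial functions $\widehat W$ and $\widehat{\chi_{B(0,R)}}$ have the same profile. Taking this profile for $\Phi$ yields
\begin{equation}\label{eq:square}
P_\gamma(R)=c\iint\widehat W(\omega-\omega')\dd\sigma(\omega)\dd\sigma(\omega')=c\int_{\R^{d+1}}W|\widehat\sigma|^2.
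\end{equation}
Since $W\geq1/(\pi R)$ for $|z|<R$, it follows from \eqref{eq:sigma} that
$$
P_\gamma(R)\geq\frac cR\int_0^RrJ_{\frac{d-1}2}(\pi r)^2\dd r.
$$
The right side is positive and continuous in $R$. It behaves like a positive multiple of $R^d$ near $0$, and has a positive limit at infinity by \eqref{eq:asym}. This proves the lemma for $\beta=\gamma$.

For $\beta>\gamma$, the substitution $t^2=|\xi|^2+(1-|\xi|^2)u$ and the beta integral give
$$
m_\beta(\xi)=\int_0^1m_\gamma(\xi/t)\dd\mu(t),\qquad\mathrm{d}\mu(t)=c\,t^{d-1}(1-t^2)^{\beta-\gamma-1}\dd t.
$$
Thus $P_\beta(R)=\int_0^1P_\gamma(tR)\dd\mu(t)\geq c\min(1,R)^d\int_0^1t^d\dd\mu(t)$.
\end{proof}

Formula \eqref{eq:square} is a geometric form of a classical identity that expresses $\int_0^sJ_{d-1}$ as an integral of $J_{(d-1)/2}^2$. The idea of proving the positivity of Bessel integrals by means of squares goes back to Bailey \cite{Ba} and was developed by Gasper \cite{Ga}; see \cite{CCY} for a recent account.

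\begin{rema}\label{rem:log}
Take $\Omega=1$, $a=x=0$ and $\ffi=\chi_{B(0,R)}$. As $R\to0$, the quotient of the two integrals in \eqref{eq:L1} tends to $\int m_\alpha\big/\int m_\beta>0$. So $\psi(s)$ cannot tend to $0$ with $s$, and $\ln(2+s)$ cannot be replaced by $\ln(1+s)$.
\end{rema}

\subsection{The sharp cut-off}
The next statement could also be derived from the known range of positivity of Bessel integrals \cite[Theorem A]{CCY}. We give a direct argument.

\begin{prop}
If $d\leq3$, then \eqref{eq:L1} holds for $\alpha=\beta=0$. If $d\geq4$, it fails for $\alpha=\beta=0$, even with a constant depending on $S$ and $\Omega$.
\end{prop}

\begin{proof}
For $d\leq2$ this is Theorem \ref{th:L1}. In general $P_0(R)=cI_d(2\pi R)$, where $I_d(s)=\int_0^sr^{d/2-1}J_{d/2}(r)\dd r$. With $\mathrm{Si}(s)=\int_0^s\frac{\sin r}r\dd r$, we have $I_1=\sqrt{2/\pi}\,\mathrm{Si}$ and $I_2=1-J_0$, which are both bounded. For $d\geq3$, an integration by parts gives
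\begin{equation}\label{eq:rec}
I_d(s)=-s^{d/2-1}J_{d/2-1}(s)+(d-2)I_{d-2}(s).
\end{equation}

In particular $I_3(s)=\sqrt{2/\pi}\,(\mathrm{Si}(s)-\sin s)$. This function increases on $[0,\pi]$ and behaves like a positive multiple of $s^3$ near $0$. For $s\geq\pi$ it stays away from $0$, because $\mathrm{Si}(s)\geq\mathrm{Si}(2\pi)>1.4$. So the conclusion of Lemma \ref{lem:pos} holds for $d=3$, $\beta=0$, and the proof of Theorem \ref{th:L1} applies unchanged.

Let $d\geq4$. By \eqref{eq:rec}, \eqref{eq:asym} and induction, $I_{d-2}(s)=O(1+s^{(d-5)/2})$ at infinity, while the first term in \eqref{eq:rec} oscillates with amplitude of order $s^{(d-3)/2}$. Hence $P_0(R)=0$ for some $R>0$. For $\ffi=\chi_{B(0,R)}$ and $\Omega=1$, the right side of \eqref{eq:L1} then vanishes. The left side, with $a=0$, is non-zero for some $x$, since $\chi_B\widehat\ffi\neq0$.
\end{proof}

\section{Concluding remarks}

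\subsection{The size of the constant}
The constant obtained in \cite{Ja} contains the factor $|B|^{-2}$, which grows faster than exponentially in $d$. Our proof gives
$$
\kappa_d\leq9(4\pi e)^d.
$$
To see this, replace $\chi_B$ by $\chi_{B(0,d)}$ in the definition of $F$. Take $k=c|\widehat u|^2$ with $u(\xi)=(1-4|\xi|^2)_+$, normalized by $\int_{B(0,d)}k=1$. The same argument then gives $\kappa_d=2^d\norm k_1^2(1+d^{d/2}|B|)^2$. Now
$$
\frac1{\norm k_1}\int_{\R^d}|x|^2k(x)\dd x=\frac{\norm{\nabla u}_2^2}{4\pi^2\norm u_2^2}=\frac{d(d+4)}{2\pi^2}<\frac{d^2}3,
$$
so $\norm k_1\leq3/2$ by Chebyshev's inequality. Finally,
$$
|B|\leq\int_{\R^d}e^{d(1-|x|^2)/2}\dd x=(2\pi e/d)^{d/2}.
$$

\subsection{Other symmetrizations}
Fix $n\geq1$. For $E\subset\R^d$, let $E^\star$ be the centered ball of $\R^n$ whose $n$-dimensional measure is $|E|$, and define $|\ffi|^\star$ on $\R^n$ as in \eqref{eq:layer}. This rearrangement again preserves $L^p$ norms and satisfies \eqref{eq:HL}, with the right side integrated over $\R^n$. A dilation reduces us to the case where $\Sigma^\star$ is the unit ball. Applying Lemma \ref{lem:maj} in $\R^n$ to $H=|h|^\star$, the proof of Theorem \ref{th:L2} gives
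$$
\int_\Sigma|\widehat\ffi(\xi)|^2\dd\xi\leq\kappa_n\int_{\Sigma^\star}\bigl|\widehat{|\ffi|^\star}(\eta)\bigr|^2\dd\eta.
$$
For $n=1$ this is \cite[Theorem 7.1(2)]{Ja}, with a constant independent of $d$.

\end{document}
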